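\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E(\mathcal Y)}
\newcommand{\LZ}{\mathcal L_Z}
\newcommand{\A}{\mathcal A}

\title{Explicit growing modes for sine-Gordon kink profiles on a $\mathcal Y$-junction graph with $\delta$-interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Angulo Pava and Plaza: the stationary kink profiles of the sine-Gordon equation on a $\mathcal Y$-junction with a $\delta$-interaction are spectrally unstable, for all edge speeds and all admissible intensities. We write down the growing mode. The vertex conditions reduce to one quadratic equation, and the instability comes down to the inequality $\theta\cos\theta<\sin\theta$ on $(0,\pi)$. The proof uses only one-variable calculus and gives the growth rate in closed form. The same computation covers the kink/anti-kink profiles, now with unequal speeds as well. Short additional arguments show that the linearized operator has Morse index one and trivial kernel, and that both families are nonlinearly unstable.
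\end{abstract}

\noindent\textbf{Key words.} sine-Gordon equation, metric graphs, $\delta$-interaction, kinks, growing modes, instability.

\section{Introduction}

A nonlinear wave equation on a network consists of one-dimensional equations on the edges, coupled only at the vertices. The stability problem for a stationary state has the same structure. When the linearized equation can be integrated on each edge, what is left is an algebraic problem at the vertices. The purpose of this paper is to show that this observation gives a very short proof of the instability of sine-Gordon kinks on a $\Y$-junction.

\subsection{The sine-Gordon equation on a $\Y$-junction}

The model goes back to the work of Nakajima \emph{et al.} \cite{NOO} on networks of Josephson lines. Its kink dynamics were studied numerically by Caputo and Dutykh \cite{CD}, and stationary states on graphs with finite edges were computed by Sabirov \emph{et al.} \cite{SRMS}.

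We regard $\Y$ as three copies of $(0,\infty)$ joined at the origin. A junction with first edge $(-\infty,0)$, as in \cite{AP}, is brought to this form by the reflection $x\mapsto-x$ on that edge. Given speeds $c_j>0$ and an intensity $Z\in\R$, the equations are
\begin{equation}\label{sg}
\partial_t^2u_j-c_j^2\partial_x^2u_j+\sin u_j=0,\qquad x>0,\quad j=1,2,3,
\end{equation}
with the vertex conditions of $\delta$-type
\begin{equation}\label{bc}
u_1(0)=u_2(0)=u_3(0)=:u(0),\qquad \sum_{j=1}^3c_j^2u_j'(0)=Z\,u(0).
\end{equation}
We consider the stationary solutions $\Phi=(\phi_j)_{j=1}^3$ of the form
\begin{equation}\label{prof}
\phi_j(x)=4\arctan\big(b_je^{-\epsilon_jx/c_j}\big),\qquad b_j>0,\quad \epsilon_j=\pm1.
\end{equation}
The \emph{kink} profiles of \cite{AP} are those with $(\epsilon_j)=(1,1,1)$, and the \emph{kink/anti-kink} profiles are those with $(\epsilon_j)=(-1,1,1)$.

Linearization at $\Phi$ gives $p_{tt}+\LZ p=0$, where
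\[
(\LZ v)_j=-c_j^2v_j''+\cos(\phi_j)\,v_j,\qquad
D(\LZ)=\{v\in H^2(\Y): v\text{ satisfies \eqref{bc}}\}.
\]
The corresponding first order system, on $\E\times L^2(\Y)$, is governed by
\[
\A=\begin{pmatrix}0&I\\-\LZ&0\end{pmatrix},\qquad D(\A)=D(\LZ)\times\E,
\]
where $\E=\{v\in H^1(\Y):v_1(0)=v_2(0)=v_3(0)\}$. This is the operator denoted by $J\mathcal E$ in \cite{AP}. The profile is called \emph{spectrally unstable} if $\sigma(\A)\not\subset i\R$.

\subsection{Earlier work on the stability problem}

Angulo Pava and Plaza \cite[Theorem 4.1]{AP} proved that the kink profile is spectrally unstable for every $Z\in(-\sum_jc_j,0)$. They obtained the same conclusion for the kink/anti-kink profile when $c_j=1$ and $Z\in(-1,0)$ \cite[Theorem 5.1]{AP}. Their proof constructs the linearized semigroup and applies Krasnosel'skii's theorem on invariant cones to get an instability criterion in terms of the kernel and the Morse index of $\LZ$. The kernel is then examined in three regimes of $Z$. The index is computed by extension theory in part of the range, and by analytic perturbation and continuation of Riesz projections in the rest. They later used similar methods for $\delta'$-interactions \cite{AP2,AP3} and tadpole graphs \cite{AP4}; see also Moroni and Plaza \cite{MP} for a nonlinear point interaction on the line. We know of no other proof of the theorems of \cite{AP}.

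Our ingredients come from the physics literature. The linearization at a kink on the line is a P\"oschl--Teller operator, whose solutions $e^{-ks}(k+\tanh s)$ are classical (see Rubinstein \cite{Ru}). Bajnok, Palla and Tak\'acs \cite[Section 2]{BPT} use them on a half-line with a Dirichlet condition, and take half the boundary value of the kink as parameter, as we shall do. The idea of matching explicit solutions at a vertex comes from the stability computations of Susanto \emph{et al.} \cite{SGDD,SG} for tricrystal junctions, where the coupling is of $\delta'$-type. Relation \eqref{Ztheta} below has a half-line counterpart in the study of Robin conditions by Arthur, Dorey and Parini \cite[Section 3.1]{ADP}, who distinguish minima from saddles by an energy computation. Our contribution is to carry out the matching for \eqref{bc}, and to observe that one inequality settles the whole range of $Z$.

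\subsection{Main results}

The contents of the paper are as follows.
\begin{itemize}
\item[$-$] Theorem \ref{main} is the main theorem of \cite{AP}, with the unstable eigenvalue and its eigenfunction in closed form. Its complete proof is contained in sections \ref{secprep} and \ref{seckink}, and it quotes no outside result.
\item[$-$] Theorem \ref{akmain} is the analogue for kink/anti-kink profiles, for all speeds with $c_1<c_2+c_3$. This restriction is sharp (Remark \ref{stable}).
\item[$-$] Section \ref{secfurther} recovers the accompanying conclusions of \cite{AP}: Morse index one, trivial kernel and nonlinear instability. Here they are deduced from the growing mode, and they play no part in the two theorems above.
\end{itemize}

\subsection*{On notation}
We write $L^2(\Y)=L^2(0,\infty)^3$ and $H^m(\Y)=H^m(0,\infty)^3$. The $L^2$ norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Sums over $j$ run from $1$ to $3$. Statements of \cite{AP} are numbered as in the arXiv version.

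\section{Stationary solutions and the linearized equation on an edge}\label{secprep}

\subsection{Stationary solutions with $\delta$-interaction}

Since $\sin(2\arctan y)=2y/(1+y^2)$, the functions \eqref{prof} satisfy
\begin{equation}\label{first}
c_j\phi_j'=-2\epsilon_j\sin(\phi_j/2),
\end{equation}
and hence $c_j^2\phi_j''=\sin\phi_j$. Continuity at the vertex means that $\phi_j(0)=2\theta$ for a common $\theta\in(0,\pi)$, that is, $b_j=\tan(\theta/2)$. By \eqref{first}, the second condition in \eqref{bc} then reads
\begin{equation}\label{Ztheta}
Z=-Sr,\qquad\text{where}\quad S=\sum_j\epsilon_jc_j,\quad r=\frac{\sin\theta}{\theta}.
\end{equation}
From $\sin\theta-\theta\cos\theta=\int_0^\theta s\sin s\,ds>0$ we get
\begin{equation}\label{key}
\cos\theta<r\qquad\text{for all }\theta\in(0,\pi).
\end{equation}
In particular $dr/d\theta<0$, and $r$ decreases from $1$ to $0$. Thus, when $S>0$, there is exactly one profile for each $Z\in(-S,0)$, it depends smoothly on $Z$, and there is none for other values of $Z$.

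\subsection{Decaying solutions on an edge}

Put $T_j=\epsilon_j\cos(\phi_j/2)$. By \eqref{first} and the double angle formula,
\begin{equation}\label{T}
c_jT_j'=1-T_j^2,\qquad \cos\phi_j=2T_j^2-1,\qquad T_j(0)=\epsilon_j\cos\theta.
\end{equation}
In this notation the classical P\"oschl--Teller solutions take the following form.

\begin{lemma}\label{edge}
For $k>0$, the function $w_j=e^{-kx/c_j}(k+T_j)$ belongs to $H^2(0,\infty)$ and satisfies
\[
-c_j^2w_j''+\cos(\phi_j)\,w_j=(1-k^2)\,w_j,\qquad c_jw_j'(0)=\sin^2\theta-k\,w_j(0).
\]
\end{lemma}

\begin{proof}
Differentiating twice and using \eqref{T}, we find
\begin{align*}
c_jw_j'&=e^{-kx/c_j}\big[1-T_j^2-k(k+T_j)\big],\\
c_j^2w_j''&=e^{-kx/c_j}\big[k^2(k+T_j)-2(k+T_j)(1-T_j^2)\big]=(k^2-1+\cos\phi_j)\,w_j.
\end{align*}
These give both identities. As $|T_j|\le1$, the functions $w_j$, $w_j'$, $w_j''$ decay exponentially.
\end{proof}

\section{Instability of the kink profiles}\label{seckink}

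In this section $\epsilon_j=1$ for all $j$, so that $S=c_1+c_2+c_3$.

\begin{theorem}\label{main}
Let $c_1,c_2,c_3>0$ and $Z\in(-\sum_jc_j,0)$. Then the kink profile is spectrally unstable. More precisely, with $\theta$ and $r$ as in \eqref{Ztheta}, the number
\begin{equation}\label{k}
k=\frac12\Big(r-\cos\theta+\sqrt{(r+\cos\theta)^2+4\sin^2\theta}\,\Big)
\end{equation}
is greater than $1$, and $\A$ has the real eigenvalues $\pm\lambda$, where $\lambda=\sqrt{k^2-1}$. Corresponding eigenvectors are $(\psi,\pm\lambda\psi)$, with
\begin{equation}\label{psi}
\psi_j(x)=e^{-kx/c_j}\Big(k+\cos\frac{\phi_j(x)}2\Big)>0.
\end{equation}
\end{theorem}

\begin{proof}
Define $\psi$ by \eqref{psi}, with $k>0$ still to be chosen. It is continuous at the vertex, where its value is $k+\cos\theta$. By Lemma \ref{edge} and $Z=-Sr$,
\[
Z\psi(0)-\sum_jc_j^2\psi_j'(0)=S\,P(k),\qquad P(k):=(k-r)(k+\cos\theta)-\sin^2\theta.
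\]
The quadratic $P$ is monic and, by \eqref{key},
\[
P(1)=(1+\cos\theta)(\cos\theta-r)<0.
\]
So its larger root, which is \eqref{k}, exceeds $1$. For this $k$ we have $\psi\in D(\LZ)$, and $\LZ\psi=-\lambda^2\psi$ by Lemma \ref{edge}. Therefore
\[
\A(\psi,\pm\lambda\psi)=(\pm\lambda\psi,\lambda^2\psi)=\pm\lambda\,(\psi,\pm\lambda\psi).\qedhere
\]
\end{proof}

\begin{remark}
The ``tail'', ``smooth'' and ``bump'' profiles, which are treated separately in \cite{AP}, correspond to $\theta<\pi/2$, $\theta=\pi/2$ and $\theta>\pi/2$. The growth rate depends on the parameters only through $Z/\sum_jc_j$. For the smooth profile, $k=(1+\sqrt{1+\pi^2})/\pi$ and $\lambda\approx0.933$.
\end{remark}

\section{Instability of the kink/anti-kink profiles}\label{secak}

Now $(\epsilon_j)=(-1,1,1)$ and $S=c_2+c_3-c_1$. The case $c_j=1$ of the next result is \cite[Theorem 5.1]{AP}.

\begin{theorem}\label{akmain}
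Let $c_1<c_2+c_3$ and $Z\in(c_1-c_2-c_3,0)$. Then the kink/anti-kink profile is spectrally unstable. More precisely, there are $\lambda>0$ and a positive $\psi\in D(\LZ)$ with $\LZ\psi=-\lambda^2\psi$, so that $\pm\lambda$ are eigenvalues of $\A$.
\end{theorem}

\begin{proof}
For $k\ge1$ we have $w_j(0)=k+\epsilon_j\cos\theta>0$. Put $\psi_j=w_j/w_j(0)$. Then $\psi$ equals $1$ at the vertex and, by Lemma \ref{edge},
\[
\sum_jc_j^2\psi_j'(0)=m(k):=\sum_jc_j\Big(\frac{\sin^2\theta}{k+\epsilon_j\cos\theta}-k\Big).
\]
The function $m$ is continuous on $[1,\infty)$ and tends to $-\infty$. Moreover, \eqref{key} gives $m(1)=-S\cos\theta>-Sr=Z$. Hence $m(k)=Z$ for some $k>1$. For this $k$, the function $\psi$ is positive, lies in $D(\LZ)$, and satisfies $\LZ\psi=-(k^2-1)\psi$.
\end{proof}

\section{Morse index and nonlinear instability}\label{secfurther}

Let $\Phi$, $\psi$ and $\lambda$ be as in Theorem \ref{main} or Theorem \ref{akmain}. The operator $\LZ$ is self-adjoint, with quadratic form
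\begin{equation}\label{Q}
Q(v)=\sum_j\int_0^\infty\big(c_j^2|v_j'|^2+\cos(\phi_j)|v_j|^2\big)\,dx+Z|v(0)|^2,\qquad v\in\E.
\end{equation}
This standard fact is verified in Appendix \ref{app}.

\subsection{Spectral study}

\begin{proposition}\label{morse}
The negative spectrum of $\LZ$ consists of the simple eigenvalue $-\lambda^2$, and $\ker\LZ=\{0\}$. Moreover, $\sigma(\A)\setminus i\R=\{\lambda,-\lambda\}$.
\end{proposition}

\begin{proof}
We complete the square. (This is the classical factorization by the translation mode $\phi_j'$, which also appears in the proof of \cite[Proposition 4.4]{AP}.) By \eqref{T},
\[
c_j^2|v_j'|^2+\cos(\phi_j)|v_j|^2=|c_jv_j'+T_jv_j|^2-c_j\big(T_j|v_j|^2\big)',
\]
and integration gives
\begin{equation}\label{square}
Q(v)=\sum_j\|c_jv_j'+T_jv_j\|^2+S(\cos\theta-r)\,|v(0)|^2,\qquad v\in\E.
\end{equation}
A solution of $c_jy'+T_jy=0$ with $y(0)=0$ vanishes identically. So $Q(u)>0$ whenever $u\neq0$ and $u(0)=0$.

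Let $v\in\E$ be nonzero and orthogonal to $\psi$. Take $u=v-\alpha\psi$ with $\alpha=v(0)/\psi(0)$. Since $\psi$ is an eigenfunction, the cross terms in $Q(u)$ vanish, and
\[
0<Q(u)=Q(v)-\lambda^2|\alpha|^2\|\psi\|^2\le Q(v).
\]
Thus $\LZ$ is nonnegative and injective on $\psi^\perp$, which proves the first assertion.

If $z\notin i\R\cup\{\pm\lambda\}$, then $-z^2\notin\sigma(\LZ)$. The equation $(z-\A)(u,v)=(f,g)$ then has the unique solution $u=(\LZ+z^2)^{-1}(g+zf)$, $v=zu-f$, which depends boundedly on $(f,g)$. Hence $z\notin\sigma(\A)$.
\end{proof}

\begin{remark}\label{stable}
Identity \eqref{square} holds whatever the sign of $S$. If $c_1\ge c_2+c_3$, the kink/anti-kink profiles have $S\le0$, and they occur for $Z=-Sr\ge0$. Then $\LZ\ge0$ by \eqref{key}, and the last step of the proof gives $\sigma(\A)\subset i\R$. These profiles are therefore spectrally stable, so the condition on the speeds in Theorem \ref{akmain} is needed.
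\end{remark}

\subsection{Nonlinear instability}

The real perturbation $p=u-\Phi$ satisfies
\begin{equation}\label{pert}
p_{tt}+\LZ p=N(p),\qquad N(p)_j=\sin\phi_j+p_j\cos\phi_j-\sin(\phi_j+p_j).
\end{equation}
The map $N$ is globally Lipschitz on $L^2(\Y)$. Since $|N(p)_j|\le p_j^2/2$ and $\|p_j\|_\infty\le\|p_j\|_{H^1}$, it also satisfies $\|N(p)\|\le\frac12\|p\|_{H^1}^2$.

Let $G(t)=g_t(\LZ)$, where $g_t(\mu)=\sin(t\sqrt\mu)/\sqrt\mu$ is entire in $\mu$. For $\mu\ge-\lambda^2$ and $t\ge0$,
\[
|g_t(\mu)|\le e^{\lambda t}/\lambda,\qquad \mu\,g_t(\mu)^2\le1,\qquad|\partial_tg_t(\mu)|\le e^{\lambda t}.
\]
We have $\LZ\ge-\lambda^2$ by Proposition \ref{morse}. So the spectral theorem and the norm equivalence \eqref{equiv} give a constant $M$ such that
\begin{equation}\label{G}
\|G(t)f\|_{H^1}+\|G'(t)f\|\le Me^{\lambda t}\|f\|,\qquad t\ge0.
\end{equation}
As usual, a solution of \eqref{pert} with data $(p_0,p_1)\in\E\times L^2(\Y)$ means a solution of
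\begin{equation}\label{duh}
p(t)=G'(t)p_0+G(t)p_1+\int_0^tG(t-s)N(p(s))\,ds.
\end{equation}
By \eqref{G} and the global Lipschitz bound, Picard iteration converges on every bounded time interval. It gives a unique solution, with $(p,p_t)\in C([0,\infty);\E\times L^2(\Y))$.

\begin{definition}
The profile $\Phi$ is \emph{nonlinearly unstable} if there is a ball about $0$ in $\E\times L^2(\Y)$ that $(p,p_t)$ leaves for suitable, arbitrarily small, initial data.
\end{definition}

\begin{theorem}\label{nonlin}
The profiles of Theorems \ref{main} and \ref{akmain} are nonlinearly unstable.
\end{theorem}

\begin{proof}
We use the standard bootstrap along the fastest growing mode (see, for example, Guo and Strauss \cite{GS}). Normalize $\|\psi\|_{H^1}=1$. Let $\eta=\lambda/(4M)$, let $0<\delta<\eta$, and define $t_\delta$ by $\delta e^{\lambda t_\delta}=\eta$. For the data $\delta(\psi,\lambda\psi)$, the linear part of \eqref{duh} is $\delta e^{\lambda t}\psi$. If $t\le t_\delta$ and $\|p(s)\|_{H^1}\le2\delta e^{\lambda s}$ on $[0,t]$, then
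\[
\|p(t)-\delta e^{\lambda t}\psi\|_{H^1}\le\int_0^tMe^{\lambda(t-s)}\,2\delta^2e^{2\lambda s}\,ds\le\frac{2M}{\lambda}\,\delta^2e^{2\lambda t}\le\frac12\,\delta e^{\lambda t}.
\]
This improves the constant $2$ in the hypothesis to $3/2$. By continuity, the estimate holds on all of $[0,t_\delta]$. Hence $\|p(t_\delta)\|_{H^1}\ge\eta/2$, however small $\delta$ is.
\end{proof}

\section{Discussion and open problems}

Inequality \eqref{key} was used both to parametrize the profiles by $Z$ and to produce the growing mode. The two uses are related: the coefficient of $|v(0)|^2$ in \eqref{square} equals $-\theta\,dZ/d\theta$.

The number of edges played no role. On a star graph with any finite number of edges, and for any signs $\epsilon_j$, the arguments of Theorem \ref{akmain} and Remark \ref{stable} apply unchanged. They show that a stationary profile \eqref{prof} is spectrally unstable exactly when $S>0$, that is, when $Z<0$.

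The method relies on the solvability of the edge equation. The abstract criterion \cite[Theorem 3.2]{AP} does not, and we have bypassed that criterion rather than reproved it. Theorem \ref{nonlin} also says nothing about a solution after it has left the vicinity of $\Phi$. It would be interesting to determine the long-time behavior of the solutions starting along $\psi$ and along $-\psi$.

\appendix
\section{Appendix}\label{app}

We verify the operator facts used in section \ref{secfurther}. We need the representation theorems for forms \cite[Chapter VI, \S2]{Kato}.

\begin{theorem}
Let $q$ be a densely defined, closed, symmetric form that is bounded below. Set $Hu=f$ whenever $u\in D(q)$ and $q(u,v)=\langle f,v\rangle$ for all $v\in D(q)$. Then $H$ is self-adjoint. If $q+\beta\|\cdot\|^2\ge0$, then $H+\beta\ge0$, the domain of $(H+\beta)^{1/2}$ is $D(q)$, and $\|(H+\beta)^{1/2}v\|^2=q(v)+\beta\|v\|^2$.
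\end{theorem}

For $v\in\E$ we have $|v(0)|^2\le2\|v\|\,\|v'\|$. So, for large $\beta$, the norm $(Q(v)+\beta\|v\|^2)^{1/2}$ is equivalent to the $H^1$ norm on $\E$, and the theorem applies to \eqref{Q}.

If $Hu=f$, testing with functions supported inside an edge gives $u\in H^2(\Y)$ and $f_j=-c_j^2u_j''+\cos(\phi_j)u_j$. For any $u\in H^2(\Y)\cap\E$, with $f$ given by this formula, integration by parts yields
\[
Q(u,v)-\langle f,v\rangle=\Big(Zu(0)-\sum_jc_j^2u_j'(0)\Big)\overline{v(0)},\qquad v\in\E.
\]
The right side vanishes for all $v$ exactly when $u$ satisfies \eqref{bc}. Thus $H=\LZ$, and
\begin{equation}\label{equiv}
\|(\LZ+\beta)^{1/2}v\|\asymp\|v\|_{H^1},\qquad v\in\E.
\end{equation}

\end{document}
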